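\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}

\title{A nearly tight Erd\H os--Szekeres theorem\\ for simple drawings of the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pach, Solymosi, and T\'oth proved that every large complete simple topological graph has a large subgraph with the crossing pattern of either the convex graph or the twisted graph. For graphs on $n$ vertices, the size that can be guaranteed was known to lie between $(\log n)^{1/4-o(1)}$ and $O(\log n)$. We improve both bounds and show that it is $(\log n)^{1/2+o(1)}$. More precisely, there is always a convex or twisted subgraph on $\Omega(\sqrt{\log n}/\log\log n)$ vertices, and we construct drawings in which all such subgraphs have $O(\sqrt{\log n})$ vertices.
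\end{abstract}

\section{Introduction}

In a \emph{topological graph}, the vertices are points in the plane and each edge is a Jordan arc that joins its two endpoints and avoids all other vertices. It is \emph{simple}, or a \emph{simple drawing}, if any two edges have at most one common point, which is either an endpoint of both or a proper crossing. Two simple topological graphs are \emph{weakly isomorphic} if some isomorphism between the underlying graphs preserves both crossing and non-crossing pairs of edges. This paper is about the crossing patterns that occur in every simple drawing of a large complete graph. All logarithms are in base 2.

Two drawings of the complete graph on $w_1,\ldots,w_m$ play a special role. In the \emph{convex graph} $C_m$, the crossing pairs are $w_iw_k,w_jw_\ell$ for $i<j<k<\ell$. In the \emph{twisted graph} $T_m$ of Harborth and Mengersen \cite{HM}, they are $w_iw_\ell,w_jw_k$ for $i<j<k<\ell$. We call a set of $m$ vertices in a complete simple topological graph \emph{convex} or \emph{twisted} if it induces a subgraph weakly isomorphic to $C_m$ or $T_m$, respectively.

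When the edges are straight segments, the theorem of Erd\H os and Szekeres \cite{ES} gives a convex set of size $\Omega(\log n)$ among any $n$ vertices, and this order of magnitude is best possible (see \cite{Suk}). The twisted graph has no convex set of size five. Nevertheless, Pach, Solymosi, and T\'oth \cite{PST} proved in 2003 that every complete $n$-vertex simple topological graph has a convex or twisted set of size $\Omega((\log n)^{1/8})$. Their theorem reduces many questions on simple drawings to these two examples. It has been used to find edges with few crossings \cite{KV} and to count drawings \cite{K13}. It also governs the disjoint face problem of Hubard and Suk \cite{HS}: they showed that the twisted graph need not have two disjoint odd faces, and Zeng \cite{Z} used the theorem to find many disjoint faces of any fixed even length.

Suk and Zeng \cite{SZ} raised the guarantee to $(\log n)^{1/4-o(1)}$, which has remained the best bound (see also \cite{BS}). The known constructions, namely straight-line drawings and random two-page drawings, show only that one cannot do better than $O(\log n)$ \cite{SZ}. Our first result is that logarithmic size cannot be guaranteed.

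\begin{theorem}\label{construction}
For every integer $k\geq 1$, there is a complete simple topological graph on $2^{k^2}$ vertices in which every convex or twisted set has fewer than $24k$ vertices.
\end{theorem}

\noindent Our main result shows that this construction is optimal up to a factor of order $\log\log n$.

\begin{theorem}\label{main}
Every complete $n$-vertex simple topological graph has a convex or twisted set of size $\Omega\left(\frac{\sqrt{\log n}}{\log\log n}\right)$.
\end{theorem}

Let $N(m)$ be the least $n$ such that every complete $n$-vertex simple topological graph has a convex or twisted set of size $m$. The previous bounds were $2^{\Omega(m)}\le N(m)\le 2^{O(m^4\log^2m)}$. The two theorems above can be restated as follows.

\begin{corollary}\label{ramsey}
We have $2^{\Omega(m^2)}\leq N(m)\leq 2^{O(m^2\log^2m)}$. In particular, $N(m)=2^{m^{2+o(1)}}$.
\end{corollary}

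Both $C_m$ and $T_m$ contain a crossing-free copy of every tree on at most $m$ vertices (see \cite{PST,SZ}). Hence Theorem \ref{main} also doubles the exponent in the corresponding result of \cite{SZ}.

\begin{corollary}
There is a constant $c>0$ such that, for $n\geq 4$, every complete $n$-vertex simple topological graph contains a crossing-free copy of every tree with at most $c\sqrt{\log n}/\log\log n$ vertices.
\end{corollary}

We prove Theorem \ref{construction} in Section \ref{const}. In Section \ref{triples}, we recall the classification of triples from \cite{PST,SZ} and establish a lemma that controls the twisted triples. Section \ref{upper} contains the proof of Theorem \ref{main}, and ends with an open problem.

\section{A drawing with no large convex or twisted set}\label{const}

The \emph{rotation} at a vertex $v$ is the counterclockwise cyclic order of the edges leaving $v$, which we record as a cyclic order of their other endpoints. The rotations at all vertices form the \emph{rotation system}. We will use the following well-known fact \cite{PT,G,K09}; see also \cite[Section 2]{K13}.

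\begin{lemma}\label{rotation}
Two complete simple topological graphs on the same labelled vertex set have the same pairs of crossing edges if and only if their rotation systems are equal, or one is obtained from the other by reversing all rotations.
\end{lemma}

The rotation systems of $C_m$ and $T_m$ are listed, for example, in \cite{K13}. By Lemma \ref{rotation}, a vertex set $W$ is convex if and only if it can be listed as $w_1,\ldots,w_m$ so that, in the subgraph induced by $W$, the rotation at each $w_i$ is
\begin{equation}\label{rotC}
(w_1,\ldots,w_{i-1},w_{i+1},\ldots,w_m).
\end{equation}
It is twisted if and only if it can be listed so that the rotation at each $w_i$ is
\begin{equation}\label{rotT}
(w_{i-1},\ldots,w_1,w_{i+1},\ldots,w_m),
\end{equation}
or so that the rotation at each $w_i$ is the reverse of \eqref{rotT}. Subsets inherit such listings. Notice that all rotations in a convex set are restrictions of a single cyclic order, while the first and last vertices of a twisted set see the remaining vertices in opposite cyclic orders.

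Our drawing is built by a version of the standard operation of duplicating a vertex.

\begin{lemma}\label{split}
Let $v$ be a vertex of a complete simple topological graph, and write its rotation as $(u_1,\ldots,u_r)$, starting at any place. Then $v$ can be replaced by two vertices $v^0,v^1$ so as to obtain a complete simple topological graph with the following rotations. The rotation at $v^0$ is $(v^1,u_1,\ldots,u_r)$, the rotation at $v^1$ is $(v^0,u_1,\ldots,u_r)$, and in the rotation at each $u_i$, the entry $v$ is replaced by the two consecutive entries $v^1,v^0$.
\end{lemma}

\begin{proof}
After an orientation-preserving homeomorphism of the plane, there is a small round disk $\Delta$ centered at $v$ that meets the drawing only in $r$ radii. Erase the drawing inside $\Delta$. Replace what is left of each edge $u_iv$ by two arcs that run very close to it, meet only at $u_i$, and end at points $p_i^0,p_i^1$ of $\partial\Delta$. Name these points, and place $v^0,v^1$ on $\partial\Delta$, so that
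\[v^1,v^0,p_1^0,p_1^1,\ldots,p_r^0,p_r^1\]
is their counterclockwise order. Draw the chord $v^0v^1$ and all chords $v^jp_i^j$.

Each new edge $u_iv^j$ meets the edges among $u_1,\ldots,u_r$ just as $u_iv$ did. Two new edges can cross only inside $\Delta$, where they are straight, and the chords $v^0p_i^0$ and $v^1p_i^1$ are disjoint. Hence the drawing is simple. The rotations at $v^0$ and $v^1$ follow the order along $\partial\Delta$. Finally, the thin region outside $\Delta$ between the two copies of $u_iv$ has corners $u_i,p_i^1,p_i^0$ in counterclockwise order, which gives the rotation at $u_i$.
\end{proof}

The choice of rotations below is modelled on the stepping-up method of Erd\H os and Hajnal (see \cite{EHR}), and on the colorings of triples without long monotone paths due to Fox, Pach, Sudakov, and Suk \cite{FPSS} and to Moshkovitz and Shapira \cite{MS}.

Fix $k\geq 1$. Write each $d\in\{1,\ldots,k^2\}$ as
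\[d=(\rho(d)-1)k+\kappa(d),\qquad 1\leq \rho(d),\kappa(d)\leq k,\]
and call $\rho(d)$ the \emph{row} and $\kappa(d)$ the \emph{column} of $d$. For $1\leq t\leq k^2$, order $\{0,1\}^t$ lexicographically, and let $\delta(x,y)$ be the first coordinate in which two distinct strings $x,y$ differ. The \emph{blocks} of a string $x$ are the sets
\[B_d(x)=\{y\neq x:\delta(x,y)=d\},\qquad 1\leq d\leq t.\]
They are disjoint intervals of the lexicographic order. We define a list $R(x)$ of all strings other than $x$ by three rules.
\begin{enumerate}
\item The blocks $B_d(x)$ are listed by increasing column $\kappa(d)$.
\item Blocks with the same column are listed in increasing lexicographic order.
\item The strings inside each block are listed in decreasing lexicographic order.
\end{enumerate}

\begin{claim}\label{realize}
For $1\leq t\leq k^2$, there is a complete simple topological graph $G_t$ on $\{0,1\}^t$ in which the rotation at each vertex $x$ is $R(x)$, read cyclically.
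\end{claim}

\begin{proof}
The graph $G_1$ is a single edge. For $x\in\{0,1\}^t$, the lists $R(x0)$ and $R(x1)$ arise from $R(x)$ in two steps. First we insert $x1$, respectively $x0$, as a new block, at a place that is the same for both lists. Then we replace every old entry $y$ by the two entries $y1,y0$. Thus we obtain $G_{t+1}$ by applying Lemma \ref{split} to the vertices $x$ of $G_t$ one after another, each time starting the rotation at the place prescribed for the new block of $x$.
\end{proof}

\begin{claim}\label{increasing}
Every lexicographically increasing subsequence of $R(x)$ has length at most $3k-1$.
\end{claim}

\begin{proof}
Let $y_1<\cdots<y_r$ be such a subsequence, and set $d_i=\delta(x,y_i)$. The $d_i$ are distinct by the third rule, and their columns are non-decreasing by the first. Along the terms with $y_i<x$, the numbers $d_i$ increase. Their rows are therefore non-decreasing as well, so $\rho(d_i)+\kappa(d_i)$ strictly increases, and there are at most $2k-1$ such terms. Along the terms with $y_i>x$, the numbers $d_i$ decrease. Since the columns do not decrease, the rows must strictly decrease, and there are at most $k$ such terms.
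\end{proof}

\begin{proof}[Proof of Theorem \ref{construction}]
Consider the graph $G_{k^2}$ from Claim \ref{realize}. A set of at least two strings is split into two \emph{parts} by the first coordinate on which it is not constant. If $z$ lies in one part, then the other part is contained in a single block of $z$, and so it appears in $R(z)$ in decreasing order. Let $W$ be a convex or twisted set with $|W|\geq 4$, let $U$ be a larger part of $W$, and let $z\in W\setminus U$.

\medskip

\noindent\emph{Case 1.} Suppose that $W$ is twisted. There is a set $U'\subset U$ with $|U'|\geq |W|/4$ that lies on one side of $z$ in the twisted listing of $W$. The twisted listing of $U'\cup\{z\}$ has $z$ at one end and some vertex $z'$ at the other. Since $z$ sees $U'\setminus\{z'\}$ in decreasing cyclic order, $z'$ sees it in increasing cyclic order. Hence $U'\setminus\{z'\}$ is the union of at most two increasing subsequences of $R(z')$. By Claim \ref{increasing}, we have $|U'|\leq 6k-1$, and so $|W|<24k$.

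\medskip

\noindent\emph{Case 2.} Suppose that $W$ is convex. All rotations in $W$ come from one cyclic order, and $z$ sees $U$ in decreasing order. Therefore every $x\in U$ sees $U\setminus\{x\}$ in decreasing cyclic order. Let $Y=\{y_1<\cdots<y_r\}$ be a larger part of $U$, let $u\in U\setminus Y$, and let $c$ be the column of the coordinate that splits $U$.

Fix $1<i<r$, and read the rotation at $y_i$ starting from $u$. The block of $y_i$ containing $u$ has column $c$. Consequently, the blocks that meet $Y$ appear with their columns in the order
\[c+1,\ldots,k,1,\ldots,c\quad\text{if }u>y_r,\qquad\qquad c,\ldots,k,1,\ldots,c-1\quad\text{if }u<y_1,\]
and those with the same column appear in increasing order. This order of the columns does not depend on $i$. On the other hand, the cyclic order $(u,y_{i+1},y_{i-1})$ is the decreasing one, so we meet $y_{i+1}$ before $y_{i-1}$. These two strings lie in different blocks of $y_i$, and $y_{i+1}$ is the larger. It follows that the column of $\delta(y_i,y_{i+1})$ comes strictly before the column of $\delta(y_{i-1},y_i)$ in the displayed order. As this holds for every $1<i<r$, we get $r-1\leq k$. Hence $|W|\leq 4(k+1)<24k$.
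\end{proof}

\section{Cups, caps, and twists}\label{triples}

For the rest of the paper, let $m\geq 4$, and let $G$ be a complete $n$-vertex simple topological graph with no convex or twisted set of size $m$. Fix a vertex $o$ and set $V=V(G)\setminus\{o\}$. Let $<$ be a linear order on $V$ obtained by reading the edges at $o$ \emph{clockwise}, starting anywhere. For each $x\in V$, let $<_x$ be the linear order on $V\setminus\{x\}$ obtained by reading the edges at $x$ \emph{counterclockwise}, starting from $xo$. For sets $A,B\subset V$, we write $A<B$ if $a<b$ for all $a\in A$ and $b\in B$.

Pach, Solymosi, and T\'oth \cite{PST} classified the triples of $V$ by their crossings with the edges at $o$. We need this classification in terms of the orders $<_x$.

\begin{lemma}\label{types}
Every triple $x<y<z$ in $V$ has exactly one of the following four types.
\begin{center}
\begin{tabular}{l|c|c|c|c}
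type & crossing among $o,x,y,z$ & at $x$ & at $y$ & at $z$\\ \hline
cup & none & $y<_xz$ & $z<_yx$ & $x<_zy$\\
cap & $oy$ and $xz$ & $z<_xy$ & $z<_yx$ & $y<_zx$\\
left twist & $ox$ and $yz$ & $y<_xz$ & $x<_yz$ & $y<_zx$\\
right twist & $oz$ and $xy$ & $z<_xy$ & $x<_yz$ & $x<_zy$
\end{tabular}
\end{center}
In particular, any two of the three comparisons determine the type.
\end{lemma}

\begin{proof}
Up to a homeomorphism of the sphere, a simple drawing of $K_4$ is either the plane drawing or a convex quadrilateral with its diagonals (see \cite{K13}). In the plane drawing, the rotation at $o$ determines the other three rotations, and placing $y$ inside a straight-line triangle $oxz$ gives the first row. In a drawing with a crossing, one of the two diagonals is not incident to $o$. Rerouting it around the outside of the quadrilateral gives a plane drawing, and reverses the rotations at exactly its two endpoints. This gives the other three rows.
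\end{proof}

A subset of $V$ is \emph{homogeneous} of a given type if all of its triples have that type. Sets of size at most two are homogeneous of every type. Lemma \ref{types} determines all rotations in a homogeneous set $w_1<w_2<\cdots$. For cups they are given by \eqref{rotC}, for caps by its reverse, for left twists by \eqref{rotT}, and for right twists by its reverse. Thus,
\begin{equation}\label{small}
\text{every homogeneous subset of $V$ has at most $m-1$ vertices.}
\end{equation}

The next lemma is due to Suk and Zeng. We include a proof in our notation.

\begin{lemma}[\cite{SZ}]\label{transitive}
Let $w_1<\cdots<w_r$ be vertices of $V$. If all consecutive triples $w_iw_{i+1}w_{i+2}$ are right twists, then all triples of these vertices are right twists. The same holds for left twists.
\end{lemma}

\begin{proof}
Reflecting the drawing reverses $<$ and exchanges the two kinds of twists, so we consider only right twists. First take four vertices $w<x<y<z$ such that $wxy$ and $xyz$ are right twists.

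The edges $oy$ and $oz$ leave $o$ on the same side of the triangle $owx$. Let $F$ be the open region on the other side. Since $oy$ crosses $wx$, we have $y\in F$. The edge $xy$ does not cross $ow$, so its interior lies in $F$. The edge $oz$ crosses $xy$, so it enters $F$, which it can do only by crossing $wx$. Hence $wxz$ is a right twist.

Next, $w<_yx<_yz$, so $wyz$ is a twist. The edges $ow$ and $oz$ leave $o$ on the same side of the triangle $oxy$. Let $F'$ be the open region on the other side. As before, $z\in F'$ and the interior of $yz$ lies in $F'$. The edge $ow$ does not cross $xy$, so it avoids $F'$ and does not cross $yz$. Hence $wyz$ is a right twist.

For a general triple $w_iw_jw_\ell$ with $i<j<\ell$, use induction on $\ell-i$. If $\ell-i>2$, add a fourth vertex between $w_i$ and $w_\ell$ and apply the case of four vertices.
\end{proof}

We now come to the main lemma of this section. It lets us compare places in the rotations at \emph{different} vertices. We label pairs as in \cite{SZ}, and pass to down-sets of labels as in \cite{MS}. The new point is that the rotation at a vertex arranges these down-sets in a chain, and that there are few such chains.

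\begin{lemma}\label{heights}
There is a set $S_0\subset V$ with $|S_0|\geq (n-1)/m^{2m^2}$, and for each $x\in S_0$ a function $h_x\colon V\setminus\{x\}\to\{0,\ldots,m^2-1\}$, such that
\begin{enumerate}
\item $h_x(y)\leq h_x(z)$ whenever $y<_xz$, and
\item $h_x(y)<h_y(x)$ for all $x<y$ in $S_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x<y$ in $V$, let $\lambda(x,y)$ be the largest size of a homogeneous set of left twists whose two last elements are $x,y$. Define $\mu(x,y)$ in the same way for right twists. By \eqref{small}, the pair $\phi(x,y)=(\lambda(x,y),\mu(x,y))$ lies in $P=\{2,\ldots,m-1\}^2$, which we order coordinatewise. If $w<x<y$ and $w<_xy$, then $wxy$ is a twist. By Lemma \ref{transitive}, any homogeneous set of that type ending in $w,x$ can be extended by $y$. Therefore
\begin{equation}\label{grow}
w<x<y\ \text{ and }\ w<_xy\quad\Longrightarrow\quad \phi(x,y)\not\leq\phi(w,x).
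\end{equation}

For any two distinct vertices $x,y\in V$, set
\[D_x(y)=\{p\in P:\ p\leq\phi(w,x)\text{ for some }w<x\text{ with }w\leq_xy\},\qquad h_x(y)=|D_x(y)|.\]
For fixed $x$, the sets $D_x(y)$ grow along $<_x$. This gives the first property, and shows that these sets belong to some maximal chain of subsets of $P$. There are $|P|!\leq m^{2m^2}$ maximal chains. So there is a set $S_0$ of the required size whose vertices can all be assigned the same maximal chain.

Let $x<y$ be in $S_0$. Then $\phi(x,y)\in D_y(x)$ by definition, and $\phi(x,y)\notin D_x(y)$ by \eqref{grow}. As the two sets belong to a common chain, $D_x(y)$ is a proper subset of $D_y(x)$. This gives the second property.
\end{proof}

\section{Large convex or twisted sets in simple drawings}\label{upper}

Fix $S_0$ and the functions $h_x$ from Lemma \ref{heights}. In the manner of Erd\H os and Rado \cite{ER}, we will select vertices one at a time from a shrinking set of candidates, losing a factor polynomial in $m$ at each step. Each selected vertex receives one of $O(m^2)$ labels. The heart of the proof is a rule for making the selection so that no label is used more than $1+\log m$ times.

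Let $x<y$ be vertices of $V$ and let $v\in V$ be a third vertex. The \emph{position} of $v$ relative to $\{x,y\}$ is the outcome of comparing $v$ with $y$ in $<_x$, and $v$ with $x$ in $<_y$. We name three of the four positions. The vertex $v$ is
\[
\begin{array}{ll}
\text{\emph{early} for }\{x,y\} & \text{if } v<_xy \text{ and } v<_yx,\\[2pt]
\text{\emph{central} for }\{x,y\} & \text{if } y<_xv \text{ and } v<_yx,\\[2pt]
\text{\emph{late} for }\{x,y\} & \text{if } y<_xv \text{ and } x<_yv.
\end{array}
\]
When $v$ is not between $x$ and $y$, Lemma \ref{types} gives the type of the triple $\{v,x,y\}$ as follows.
\begin{equation}\label{table}
\begin{array}{c|ccc}
 & \text{early} & \text{central} & \text{late}\\ \hline
v<x<y & \text{right twist} & \text{cup} & \text{cap}\\
x<y<v & \text{cap} & \text{cup} & \text{left twist}
\end{array}
\end{equation}

A \emph{selection} of length $t\geq 0$ consists of nonempty sets $S_0\supset S_1\supset\cdots\supset S_t$ and vertices $v_s\in S_{s-1}\setminus S_s$, for $1\leq s\leq t$, such that the following hold for each $s$.
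\begin{enumerate}
\item[(S1)] Either $\{v_s\}<S_s$ or $S_s<\{v_s\}$. We call $v_s$ a \emph{left} or a \emph{right} vertex accordingly.
\item[(S2)] The value $h_x(v_s)$ is the same for all $x\in S_s$.
\item[(S3)] For each $r<s$, the position of $v_r$ relative to $\{v_s,x\}$ is the same for all $x\in S_s$.
\end{enumerate}

\begin{lemma}\label{structure}
In a selection of length $t$, all vertices $x\in S_t$ induce the same order $<_x$ on $v_1,\ldots,v_t$. Denote this order by $\prec$. For every pair $x<y$ in $S_t$, the following hold.
\begin{enumerate}
\item Each $v_r$ is early, central, or late for $\{x,y\}$.
\item The early vertices form an initial segment of $\prec$, and the late vertices form a final segment.
\item The vertex $v_r$ is central for $\{x,y\}$ if and only if $x<_{v_r}y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r<s$, conditions (S1) and (S3) show that the comparison of $v_r$ and $v_s$ in $<_x$ does not depend on $x\in S_s$. So $\prec$ is well defined. If $v=v_r$ had the fourth position, that is, $v<_xy$ and $x<_yv$, then Lemma \ref{heights} would give
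\[h_x(v)\leq h_x(y)<h_y(x)\leq h_y(v),\]
contrary to (S2). This proves the first statement. It follows that $v$ is early exactly when $v<_xy$, and late exactly when $x<_yv$, which proves the second. By (S1), the vertex $v$ is not between $x$ and $y$. In each row of \eqref{table}, the cup is the only type with $x<_vy$, by Lemma \ref{types}. This proves the third statement.
\end{proof}

The \emph{pattern} of a pair in $S_t$ is the partition of $\{v_1,\ldots,v_t\}$ into the vertices that are early, central, and late for it. By Lemma \ref{structure}, at most $(t+1)^2$ patterns occur. We will always extend a selection in the following way.

\begin{lemma}\label{extend}
Given a selection of length $t$, let $v\in S_t$, and let $S'\subset S_t$ be a nonempty set with $\{v\}<S'$ or $S'<\{v\}$. If all pairs $\{v,x\}$ with $x\in S'$ have the same pattern, then the selection can be extended with $v_{t+1}=v$ and a set $S_{t+1}\subset S'$ of size at least $|S'|/m^2$.
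\end{lemma}

\begin{proof}
Let $S_{t+1}$ be a largest subset of $S'$ on which $x\mapsto h_x(v)$ is constant.
\end{proof}

For $r<s$, we say that $v_r$ is early, central, or late \emph{for $v_s$} according to its position in (S3). We label the selected vertices as in Seidenberg's proof \cite{Sei} of the monotone subsequence theorem. With the convention $\max\emptyset=0$, the \emph{label} of $v_s$ is $(\alpha_s,\beta_s)$, where
\begin{align*}
\alpha_s&=1+\max\{\alpha_r:\ r<s\text{ and }v_r\text{ is early for }v_s\},\\
\beta_s&=1+\max\{\beta_r:\ r<s\text{ and }v_r\text{ is late for }v_s\}.
\end{align*}
Notice that in Lemma \ref{extend}, the label of the new vertex depends only on the pattern that is used.

\begin{lemma}\label{labels}
All labels lie in $\{1,\ldots,2m-2\}^2$. If $r<s$ and $v_r,v_s$ have the same label, then $v_r$ is central for $v_s$.
\end{lemma}

\begin{proof}
The second statement follows from the definition of the labels. For the first, we check that being early is transitive. Suppose that $v_q$ is early for $v_r$ and $v_r$ is early for $v_s$, and let $x\in S_s$. Both $x$ and $v_s$ lie in $S_r$, so
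\[v_q<_xv_r<_xv_s\qquad\text{and}\qquad v_q<_{v_s}v_r<_{v_s}x.\]
Thus $v_q$ is early for $v_s$. Reversing these inequalities shows that being late is also transitive.

If $\alpha_s\geq 2m-1$, then there is a subsequence of $2m-1$ selected vertices, each of which is early for all subsequent ones. It contains $m$ left vertices or $m$ right vertices. For any three of these $m$ vertices $v_q,v_r,v_{r'}$ with $q<r<r'$, the vertex $v_q$ is early for $\{v_r,v_{r'}\}$, since $v_{r'}\in S_r$. By \eqref{table}, we have a homogeneous set of $m$ vertices, of right twists in the first case and of caps in the second. This contradicts \eqref{small}. In the same way, $\beta_s\geq 2m-1$ would give a homogeneous set of $m$ vertices, of caps or of left twists.
\end{proof}

Let $\ell$ be a label. An \emph{$\ell$-cup at time $t$} is a set $C\subset S_t$ such that every triple in $C$ is a cup, and every vertex among $v_1,\ldots,v_t$ with label $\ell$ is central for every pair in $C$. Let $\omega_\ell(t)$ be the largest size of such a set. By \eqref{small},
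\begin{equation}\label{omega}
1\leq\omega_\ell(t)\leq m-1,
\end{equation}
and $\omega_\ell(t)$ cannot increase when the selection is extended. The following key lemma says that we can halve it each time the label $\ell$ is repeated. Set
\[T=\lceil 8m^2\log m\rceil,\qquad g=16T^2,\qquad Q=16m^4g^6.\]

\begin{lemma}\label{key}
Every selection of length $t<T$ with $|S_t|\geq Q$ has an extension of length $t+1$ such that $|S_{t+1}|\geq|S_t|/Q$, and such that the label $\ell$ of $v_{t+1}$ either does not occur among $v_1,\ldots,v_t$, or satisfies $\omega_\ell(t+1)\leq\omega_\ell(t)/2$.
\end{lemma}

\begin{proof}
Set $M=|S_t|$. Some pattern $\pi$ is shared by at least $\binom M2/T^2\geq M^2/(4T^2)$ pairs of $S_t$. Let $\ell$ be the label that a new vertex receives when we extend with the pattern $\pi$.

Suppose first that $\ell$ does not occur among $v_1,\ldots,v_t$. Some $v\in S_t$ is the smaller element of at least $M/(4T^2)$ pairs with pattern $\pi$. Lemma \ref{extend} gives an extension with $|S_{t+1}|\geq M/(4T^2m^2)\geq M/Q$, as required.

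From now on, assume that some $u\in\{v_1,\ldots,v_t\}$ has label $\ell$. By the definition of labels, all selected vertices with label $\ell$, including $u$, are central in $\pi$.

\begin{claim}\label{boxes}
There are sets $A<B$ in $S_t$, each of size at least $M/g^6$, such that every pair $\{a,b\}$ with $a\in A$ and $b\in B$ has pattern $\pi$.
\end{claim}

\begin{proof}
The central vertices of $\pi$ form a nonempty interval $I$ of $\prec$. Let $J$ consist of the first and last elements of $I$, together with the elements immediately before and after $I$, when these exist. By Lemma \ref{structure}, the central vertices of any pair in $S_t$ form an interval, and when this interval is nonempty it determines the pattern. Hence a pair has pattern $\pi$ if and only if its central vertices in $J$ are exactly those of $I\cap J$. By the third statement of Lemma \ref{structure}, whether a pair has pattern $\pi$ is therefore determined by its comparisons in at most five linear orders on $S_t$, namely $<$ and $<_v$ for $v\in J$.

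Cut each of these orders into $g$ intervals of size at most $\lceil M/g\rceil$. The common refinement of these partitions has at most $g^5$ classes. Call a class \emph{small} if it has fewer than $M/g^6$ elements. At most $5M^2/(2g)$ pairs lie inside an interval of one of the orders, and at most $M^2/g$ pairs meet a small class. Since $7M^2/(2g)<M^2/(4T^2)$, some pair $x<y$ with pattern $\pi$ is of neither kind. Let $A$ and $B$ be the classes of $x$ and $y$. In each of the orders, every $a\in A$ and $b\in B$ compare in the same way as $x$ and $y$. The claim follows.
\end{proof}

Assume for a contradiction that the required extension does not exist. Set
\[q=\lfloor\omega_\ell(t)/2\rfloor+1\leq m\qquad\text{and}\qquad\varepsilon=\frac1{8m^2}.\]
We will find $\ell$-cups of size $q$ in $A$ and in $B$ whose union is again an $\ell$-cup at time $t$. Say that a vertex $x\notin C$ \emph{fits} a set $C$ if $x$ forms a cup with every pair in $C$.

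\begin{claim}\label{fit}
Every $A'\subset A$ with $|A'|\geq|A|/2$ contains an $\ell$-cup $C$ at time $t$, with $|C|=q$, such that all but at most $m\varepsilon|B|$ vertices of $B$ fit $C$. The same holds with the roles of $A$ and $B$ exchanged.
\end{claim}

\begin{proof}
For each $a\in A'$, mark the first $\lceil\varepsilon|B|\rceil$ elements of $B$ in the order $<_a$. By averaging, some $y\in B$ is marked for all $a$ in a set $S'\subset A'$ of size at least $\varepsilon|A'|$. Apply Lemma \ref{extend} to $y$ and $S'$. In the resulting extension, $y$ has label $\ell$ and
\[|S_{t+1}|\geq\frac{\varepsilon|A|}{2m^2}=\frac{|A|}{16m^4}\geq\frac MQ.\]
By our assumption, this extension has $\omega_\ell(t+1)\geq q$. So $S'$ contains an $\ell$-cup $C$ at time $t$, of size $q$, such that $y$ is also central for every pair in $C$.

For each $a\in C$, fewer than $\varepsilon|B|$ vertices $b\in B$ satisfy $b<_ay$. Hence all but at most $m\varepsilon|B|$ vertices $b\in B$ satisfy $y\leq_ab$ for all $a\in C$. Take such a vertex $b$, and take $a<a'$ in $C$. Since $y$ is central for $\{a,a'\}$, and $u$ is central for both $\{a',b\}$ and $\{a,a'\}$, we have
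\[a'<_ay\leq_ab\qquad\text{and}\qquad b<_{a'}u<_{a'}a.\]
By Lemma \ref{types}, the triple $a<a'<b$ is a cup. Thus $b$ fits $C$.

Now let $B'\subset B$ with $|B'|\geq|B|/2$. For each $b\in B'$, mark the \emph{last} $\lceil\varepsilon|A|\rceil$ elements of $A$ in the order $<_b$. The same argument gives a vertex $x\in A$ and an $\ell$-cup $C'\subset B'$ at time $t$, of size $q$, such that $x$ is marked for every $b\in C'$ and is central for every pair in $C'$. All but at most $m\varepsilon|A|$ vertices $a\in A$ satisfy $a\leq_bx$ for all $b\in C'$. Take such a vertex $a$, and take $b<b'$ in $C'$. Since $x$ is central for $\{b,b'\}$, and $u$ is central for both $\{b,b'\}$ and $\{a,b\}$, we have
\[a\leq_{b'}x<_{b'}b\qquad\text{and}\qquad b'<_bu<_ba.\]
By Lemma \ref{types}, the triple $a<b<b'$ is a cup. Thus $a$ fits $C'$.
\end{proof}

Apply Claim \ref{fit} repeatedly to the uncovered part of $A$, until more than half of $A$ is covered. This gives a family $\mathcal A$ of at least $|A|/(2m)$ pairwise disjoint sets with the property in the claim. In the same way, we obtain a family $\mathcal B$ of at least $|B|/(2m)$ pairwise disjoint subsets of $B$.

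Choose $C\in\mathcal A$ and $C'\in\mathcal B$ independently and uniformly at random. Since the members of $\mathcal B$ are disjoint, for each $C$ at most $m\varepsilon|B|$ of them contain a vertex that does not fit $C$. So the probability that some vertex of $C'$ does not fit $C$ is at most
\[\frac{m\varepsilon|B|}{|B|/(2m)}=\frac14.\]
Likewise, the probability that some vertex of $C$ does not fit $C'$ is at most $1/4$. Hence we can choose $C$ and $C'$ so that every triple in $C\cup C'$ is a cup.

Every vertex among $v_1,\ldots,v_t$ with label $\ell$ is central for the pairs inside $C$ and inside $C'$. It is also central for the pairs between $C$ and $C'$, as these have pattern $\pi$. Therefore $C\cup C'$ is an $\ell$-cup at time $t$ of size $2q>\omega_\ell(t)$. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $|S_0|\geq Q^T$. Starting from the selection of length zero, we can apply Lemma \ref{key} a total of $T$ times. If a label $\ell$ occurs $j$ times among $v_1,\ldots,v_T$, then $\omega_\ell$ has been halved at least $j-1$ times. By \eqref{omega}, we have $j\leq 1+\log m\leq 2\log m$. Lemma \ref{labels} now gives
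\[T\leq(2m-2)^2\cdot 2\log m<8m^2\log m,\]
which contradicts the choice of $T$. Hence $|S_0|<Q^T$. Since $Q=m^{O(1)}$ and $T=O(m^2\log m)$, Lemma~\ref{heights} yields
\[n-1<m^{2m^2}Q^T=2^{O(m^2\log^2m)}.\]
This holds for every complete $n$-vertex simple topological graph with no convex or twisted set of size $m$. For large $n$, it fails when $m=\lfloor c\sqrt{\log n}/\log\log n\rfloor$ and $c>0$ is a sufficiently small constant. The theorem follows.
\end{proof}

The two logarithmic factors in Corollary \ref{ramsey} have different sources. One comes from repeated labels, and the other from the polynomial loss at each step of the selection. We do not know whether either is needed.

\begin{problem}
Does every complete $n$-vertex simple topological graph have a convex or twisted set of size $\Omega(\sqrt{\log n})$?
\end{problem}

\end{document}
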